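\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\eps{\varepsilon}

\title[Non-uniqueness for $p$-evolution equations]{Non-uniqueness in the Cauchy problem for $p$-evolution equations with solutions vanishing at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cubic Schr\"odinger equation on $\R^n$, $n\geq3$, defocusing or focusing, has nonzero continuous solutions which tend to zero uniformly as $|x|\to\infty$ and vanish at $t=0$. More generally, every Schwartz datum has infinitely many local solutions in this class. The same holds for a family of cubic $p$-evolution equations containing examples of every order $p\geq 2$. On the line we obtain non-uniqueness for $D_t+D_x^p-V(t,x)$ with a small, real valued, continuous potential vanishing at infinity.
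\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the semilinear Cauchy problem
\begin{equation}\label{NL}
\begin{cases}Pu=\kappa|u|^2u\\ u(0,x)=u_0(x)\end{cases}\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
and its linear counterpart $Pu=V(t,x)u$. Here $\kappa=\pm1$, $D=-i\partial$, and
$$P=D_t+a(D_x)$$
is a $p$-evolution operator: $a$ is a real homogeneous polynomial of degree $p\geq2$. For $a(\xi)=|\xi|^2$, \eqref{NL} is the cubic Schr\"odinger equation. We ask whether the datum determines the solution when the latter is not square integrable.

For the free equation the answer is classical. The theory of Gelfand and Shilov \cite{GS}, which extends Tychonoff's theorem on the heat equation, gives uniqueness among all solutions satisfying
\begin{equation}\label{GSclass}
|u(t,x)|\leq C\exp\big(C|x|^{p/(p-1)}\big).
\end{equation}
For variable coefficients the question comes up as soon as solutions leave the Sobolev scale. Arias Junior, Ascanelli and Cappiello \cite{AAC} solve $3$-evolution equations with data in Gelfand-Shilov spaces, as a step towards semilinear models; see also \cite{AC} for $p=2$ and \cite{CM} for general $p$. Their solutions may grow at infinity, and they point out in \cite[Section 7]{AAC} that the energy method gives uniqueness only in a subclass tied to the proof.

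For \eqref{NL}, two bounded solutions with the same datum coincide if their difference belongs to $L^\infty([0,T];L^2)$, by Gronwall's inequality. For the same reason bounded solutions are unique on a torus. Finer results on unconditional uniqueness in Sobolev spaces go back to Kato \cite{Kato}. Outside $L^2$, local well-posedness holds in algebras preserved by the free flow, such as the Wiener algebra or, for $p=2$, certain modulation spaces \cite{BO,CDS}; see \cite{DSS} for the problem with bounded data. For the KdV equation, Chapouto, Killip and Vi\c{s}an \cite{CKV} proved that boundedness alone implies uniqueness. In the other direction, Christ \cite{Ch} constructed nonzero periodic solutions of the cubic Schr\"odinger equation with zero datum. Those solutions have negative Sobolev regularity, and the nonlinear term is defined by a limiting procedure.

We show that uniqueness fails for bounded continuous solutions, even if they are small and vanish at infinity. To our knowledge this is the first example of non-uniqueness for bounded solutions of the cubic Schr\"odinger equation.

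Let $C_0$ be the space of continuous functions vanishing at infinity, with the norm $\|\cdot\|_\infty$, and let $\A=\mathcal FL^1\subset C_0$ be the Wiener algebra. Equations are understood in the sense of distributions. Every $u_0\in\A$, in particular every Schwartz function, generates a unique solution $U\in C([0,T];\A)$ for some $T>0$.

\begin{theorem}\label{main}
Let $n\geq3$ and assume the following:
\begin{itemize}
\item[(i)] $\nabla a(\xi)\neq0$ for $\xi\neq0$, and $a$ is even in $\xi_n$;
\item[(ii)] there are $\xi^1,\xi^2,\xi^3\in\{\xi_n=0\}$ such that
$$\xi^2=\xi^1+\xi^3,\qquad a(\xi^2)=a(\xi^1)+a(\xi^3),$$
the vectors $c_b=\nabla a(\xi^b)$, $b=1,2,3$, are pairwise linearly independent, and the numbers $\gamma_b=\partial_n^2a(\xi^b)$ are nonzero.
\end{itemize}
Let $U\in C([0,T];\A)$ solve \eqref{NL}. Then for every $\delta>0$ the problem \eqref{NL} has infinitely many solutions $u\in C([0,T];C_0)$ with
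$$u(0)=U(0),\qquad \sup_{t,x}|u-U|<\delta.$$
Moreover, the final states $u(T)$ of the solutions $u\in C([0,T];C_0)$ with $u(0)=0$ are dense in $C_0$.
\end{theorem}

\begin{remark}
The assumptions hold for $a=|\xi|^p$ with $p$ even: take unit vectors $\xi^1,\xi^3$ with $|\xi^1+\xi^3|^p=2$. They also hold for $a=\xi_1|\xi|^{p-1}$ with $p$ odd: take $\xi^2=e_1$ and $\xi^{1},\xi^3=\frac12e_1\pm\frac{\sqrt3}2e_2$. For $p=3$ this is the Zakharov-Kuznetsov symbol, the multidimensional version of the Airy symbol.
\end{remark}

With $V=\kappa|u|^2$, Theorem \ref{main} gives non-uniqueness for a linear equation with a real potential. For linear equations the phenomenon is already present on the line.

\begin{theorem}\label{linear}
Let $p\geq2$ be an integer and $T,\delta>0$. There exist a real valued $V\in C([0,T];C_0(\R))$ with $|V|<\delta$ and a nonzero $u\in C([0,T];C_0(\R))$ such that
$$D_tu+D_x^pu=V(t,x)u,\qquad u(0,x)=0.$$
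\end{theorem}

\begin{remark}
The evolution in Theorem \ref{linear} is unitary on $L^2$. Nevertheless the class \eqref{GSclass} is no longer a uniqueness class, and neither is $C_0$. Some roughness of $V$ is necessary: if all its $x$-derivatives are bounded, the adjoint problem is well posed in $\mathcal S$, and uniqueness in $\mathcal S'$ follows by duality. The coefficients in \cite{AAC} are Gevrey regular, so Theorem \ref{linear} does not decide the question left open there.
\end{remark}

Let us describe the strategy. To create a nonzero solution from rest one needs a force. We replace a force of size $\eps$ by the resonant interaction of three very fast beams of amplitude $\alpha\sim\eps^{1/3}$, travelling in the directions $c_1,c_2,c_3$. These beams must in turn be created, earlier and very far away, and this seems to need a larger force. Two devices reverse the balance.
\begin{itemize}
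\item[-] Each beam is a fan of at least $J$ waves with slightly different slopes in the $x_n$ direction and with random signs. The fan has amplitude $O(\alpha\log J)$ everywhere, while its members have amplitude $O(\alpha J^{-1/2})$.
\item[-] At the earlier time the members lie in disjoint slabs $\{x_n\in\Sigma\}$. Since the beams are almost horizontal, different slabs can be served simultaneously. The cost of the next step is then the maximum of the individual costs, and not their sum.
\end{itemize}
So the new force is as small as we wish. Iterating, we move the force towards $t=0$ and $|x|=\infty$, and it disappears in the limit.

The successive absorption of a force by oscillations is the scheme of Scheffer \cite{Sch} and Shnirelman \cite{Shn} for the Euler equations, also used in \cite{Ch}. Geometric optics in the Wiener algebra comes from \cite{JMR,CDS}, the use of random signs from Salem and Zygmund \cite{SZ}, and the averaging over short time intervals in Section \ref{sec:step} is the relaxation method of control theory.

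Section \ref{sec:prel} collects preliminary facts. In Section \ref{sec:waves} we define the fast waves, and in Section \ref{sec:int} we compute their interactions. Section \ref{sec:step} contains the inductive step. The theorems are proved in Sections \ref{sec:main} and \ref{sec:lin}. By scaling we take $T=1$ throughout.

\section{The Wiener algebra and random exponential sums}\label{sec:prel}

For $u(x)=\int e^{ix\cdot\xi}g(\xi)d\xi\in\A$ we set $\|u\|=\|g\|_{L^1}$. Allowing finite measures in place of $g\,d\xi$, we obtain a Banach algebra $\M$, with norm denoted in the same way, in which $\A$ is a closed ideal. The norm dominates $\|\cdot\|_\infty$. It is invariant under conjugation, modulations, invertible affine changes of variables and the group $S(t)=e^{-ita(D)}$. The space $C_c^\infty$ is dense in $\A$. By continuity of translations in $L^1$,
\begin{equation}\label{dil}
\|\phi(\cdot/R)u-\phi(0)u\|\to0\quad\text{as }R\to\infty,
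\end{equation}
uniformly for $(\phi,u)$ in compact subsets of $\M\times\A$.

We say that $w$ satisfies $Pw=G$ \emph{with error at most $\delta$} on a time interval if
$$\Big\|w(t)-S(t-t')w(t')-i\int_{t'}^tS(t-s)G(s)ds\Big\|\leq\delta$$
for all $t,t'$ in that interval. A family of functions $G$ is \emph{negligible} if the integral above tends to zero in $\A$, uniformly in $t,t'$.

\begin{lemma}\label{stab}
For $B,\delta>0$ there is $\delta_1>0$ with the following property. Let $t_0\in[0,1)$, $V\in C([t_0,1];\M)$ and $F,w\in C([t_0,1];\A)$, with $\|V(t)\|,\|w(t)\|\leq B$. Suppose that $w$ satisfies
\begin{equation}\label{slow}
Pv=\kappa(|v|^2v+Vv+F)
\end{equation}
with error at most $\delta_1$, and that $\|\phi-w(t_0)\|\leq\delta_1$. Then \eqref{slow} has a solution $v\in C([t_0,1];\A)$ with $v(t_0)=\phi$, and $\sup_t\|v-w\|\leq\delta$.
\end{lemma}

\begin{proof}
The contraction principle gives a solution which continues as long as its norm is bounded. While $\|v-w\|\leq1$ we have $\|(v-w)(t)\|\leq2\delta_1+C_B\int_{t_0}^t\|v-w\|ds$. Gronwall's inequality concludes the proof.
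\end{proof}

\begin{lemma}\label{limits}
Let $\lambda\to\infty$.
\begin{itemize}
\item[(i)] If $g\in L^1([0,1]\times\R^d)$ and $\Omega_\lambda$ are real measurable functions with $|\Omega_\lambda|\to\infty$ almost everywhere, then
$$\int\sup_{t,t'}\Big|\int_{t'}^te^{is\Omega_\lambda(\zeta)}g(s,\zeta)ds\Big|d\zeta\to0.$$
\item[(ii)] If $T_\lambda:\R^d\to\R^n$ converges in $C^1_{loc}$ to a linear surjection $T_\infty$, and $g_\lambda\to g$ in $L^1(\R^d)$, then
$\int e^{ix\cdot T_\lambda(\zeta)}g_\lambda d\zeta\to\int e^{ix\cdot T_\infty\zeta}g\,d\zeta$ in $\M$. The limit belongs to $\A$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the Riemann-Lebesgue lemma, which is uniform in the endpoints, and dominated convergence. In (ii) we may assume by density that $g_\lambda=g\in C_c$. Complete $T_\infty$ to a linear isomorphism $(T_\infty,T')$ of $\R^d$. For large $\lambda$, the map $(T_\lambda,T')$ is a diffeomorphism on a ball containing the support of $g$. By the change of variables formula, the images of $g\,d\zeta$ under these maps converge in $L^1(\R^d)$. It remains to integrate in the last $d-n$ variables.
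\end{proof}

\begin{lemma}\label{signs}
For every $J\geq2$ there are signs $r_j,r'_l\in\{\pm1\}$, $1\leq j,l\leq J$, such that
$$\Big|\sum_{j\leq J'}r_je^{i\Phi(j)}\Big|+\Big|\sum_{l\leq J'}r'_le^{i\Phi(l)}\Big|\leq C\sqrt{J\log J},\qquad
\Big|\sum_{j,l\leq J}r_jr'_le^{i\Psi(j,l)}\Big|\leq CJ\log J$$
for all $J'\leq J$ and all real polynomials $\Phi,\Psi$ of degree at most $p^2$. The constant depends only on $p$.
\end{lemma}

\begin{proof}
The coefficients matter only modulo $2\pi$. Rounding them to a grid of mesh $J^{-p^2-2}$ changes the sums by $O(1)$, so only $J^{O(1)}$ sums have to be considered. For independent random signs and $|z_j|\leq1$, Hoeffding's inequality bounds the probability that $|\sum r_jz_j|>y\sqrt J$ by $4e^{-y^2/4}$. Take $y=C\sqrt{\log J}$. A union bound gives $r'$. With $r'$ fixed, each of the numbers $\sum_lr'_le^{i\Psi(j,l)}$ is $O(\sqrt{J\log J})$, and a second union bound gives $r$.
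\end{proof}

\section{Definition and properties of the fast waves}\label{sec:waves}

Let $\lambda$ be a large parameter, and set
$$N=\lambda^{p+2},\qquad M=N^{p-2}\lambda,\qquad \tilde c_b=c_b/|c_b|^2.$$
Since $a$ is even in $\xi_n$, we have $c_b\perp e_n$ and $a''(\xi^b)e_n=\gamma_be_n$. By the implicit function theorem there is a real polynomial $q_b$ on $c_b^\perp$, of degree at most $p$, such that
$$a(\xi^b+\theta-q_b(\theta)\tilde c_b)=a(\xi^b)+O(|\theta|^{p+1}),\qquad q_b(\theta)=\tfrac12a''(\xi^b)\theta\cdot\theta+O(|\theta|^3).$$

A \emph{mode} is a pair $m=(b,\mu)$ with $b\in\{1,2,3\}$ and $\mu>0$. Modes will not depend on $\lambda$. For $\zeta=(\eta,\omega)\in c_b^\perp\times\R$ define
$$\Xi_m(\zeta)=N\xi^b+\theta+\big(N^{1-p}\omega-Nq_b(\theta/N)\big)\tilde c_b,\qquad \theta=\lambda\mu e_n+\eta.$$
This is a diffeomorphism onto $\R^n$, and
\begin{align}
\Xi_m(\zeta)&=N\xi^b+\lambda\mu e_n+\eta+O(\lambda^{-1})\tilde c_b,\label{X1}\\
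a(\Xi_m(\zeta))&=N^pa(\xi^b)+\omega+O(\lambda^{-1}),\label{X2}\\
\nabla_\eta\big(N^pq_b(\theta/N)\big)&=M\big(\gamma_b\mu e_n+O(\lambda^{-1})\big).\label{X3}
\end{align}
In \eqref{X2} we used $N^p(\lambda/N)^{p+1}=\lambda^{-1}$. All these expressions are polynomials in $\lambda^{\pm1}$ and $\zeta$. Hence each $O(\lambda^{-1})$ is $\lambda^{-1}$ times a polynomial in $\lambda^{-1}$ and $\zeta$, and may be differentiated in $\zeta$.

For $g\in L^1(c_b^\perp\times\R)$ put
$$W_m[g](t,x)=\int g(\zeta)e^{i(x\cdot\Xi_m(\zeta)-ta(\Xi_m(\zeta)))}d\zeta,\qquad
g^\flat(s,x)=\int g(\zeta)e^{i(x\cdot\eta-s\omega)}d\zeta.$$
Then $PW_m[g]=0$ and $\|W_m[g](t)\|=\|g\|_{L^1}$. The function $g^\flat$ is constant in the direction $c_b$; it is the envelope of the wave as seen from a bounded region. We say that $g$ \emph{lives on} a compact interval $\Delta$ if $g^\flat(s,\cdot)=0$ for $s\notin\Delta$.

\begin{lemma}\label{point}
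Consider a sequence $\lambda\to\infty$ along which $t\in[0,1]$ and $x\in\R^n$ vary arbitrarily, and $g$ varies in a compact subset of $L^1$. Let $Z=\lambda\,\tilde c_b\cdot x/N$.
\begin{itemize}
\item[(i)] If $Z$ is bounded, then $|W_m[g](t,x)|=|g^\flat(t,x-Z\gamma_b\mu e_n)|+o(1)$.
\item[(ii)] If $|Z|\to\infty$ and $x_n/Z$ stays away from $\gamma_b\mu$, then $W_m[g](t,x)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $g\in C_c^\infty$ is fixed. By \eqref{X2}, up to a term independent of $\zeta$ and a term $O(\lambda^{-1})$, the phase is
$$x\cdot\eta-t\omega+\frac ZM\big(\omega-N^pq_b(\theta/N)\big).$$
Now (i) follows from \eqref{X3}. In case (ii) the $\eta_n$-derivative of this function is $x_n-Z\gamma_b\mu+ZO(\lambda^{-1})$. Its modulus is at least $c|Z|$, and the second derivative is $ZO(\lambda^{-1})$. One integration by parts gives the result.
\end{proof}

At times outside $\Delta$ the wave is concentrated in a distant slab, in the following sense.

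\begin{lemma}\label{slab}
Let $g$ live on $\Delta$, and let $\varphi\in C_c^\infty(\R)$ equal $1$ on $\Delta$. Set
$$g_\lambda=g\,1_{|\zeta|\leq\log\lambda},\qquad \widetilde W_m[g](t,x)=\varphi\Big(t-\frac{x_n}{\gamma_b\mu M}\Big)W_m[g_\lambda](t,x).$$
Then $\widetilde W_m[g]-W_m[g]$ and $P\widetilde W_m[g]$ tend to zero in $C([0,1];\A)$.
\end{lemma}

\begin{proof}
Write $\varphi(s)=\int h(\sigma)e^{-is\sigma}d\sigma$ with $h\in\mathcal S$. The component $\sigma$ of the cutoff shifts the spatial frequency by $\sigma e_n/(\gamma_b\mu M)$. By the definition of $\Xi_m$ and \eqref{X3},
$$\Xi_m(\zeta)+\frac{\sigma e_n}{\gamma_b\mu M}=\Xi_m(\zeta'),\qquad \zeta'=(\eta,\omega+\sigma)+O(\lambda^{-1}).$$
So by \eqref{X2} the quantity $a(\Xi_m(\zeta'))-a(\Xi_m(\zeta))-\sigma$ is $O(\lambda^{-1})$, with polynomial dependence on $(\zeta,\sigma)$. The operator $P$ multiplies the component $(\zeta,\sigma)$ of $\widetilde W_m[g]$ by this quantity. Thus $\|P\widetilde W_m[g]\|\leq C\lambda^{-1}(\log\lambda)^C$.

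For fixed $\sigma$ the map $\zeta\mapsto\zeta'$ preserves Lebesgue measure and converges in $C^1_{loc}$ to a translation. Changing variables and using dominated convergence in $\sigma$, we obtain $\widetilde W_m[g]=W_m[g_1]+o(1)$, where $g_1=\int h(\sigma)g(\eta,\omega-\sigma)d\sigma$. Finally $g_1^\flat=\varphi(s)g^\flat=g^\flat$.
\end{proof}

\section{Interaction of the fast waves}\label{sec:int}

We use the additional index $m=0$ for the slow part of the solution, with $\Xi_0(\zeta)=\zeta\in\R^n$. Set $k_0=0$, and $k_m=\xi^b+\mu e_n$ for $m=(b,\mu)$. Given three indices $m_1,m_2,m_3$, write $\Xi^i=\Xi_{m_i}(\zeta_i)$ and
$$\Xi=\Xi^1-\Xi^2+\Xi^3,\qquad \Omega_\lambda=a(\Xi)-a(\Xi^1)+a(\Xi^2)-a(\Xi^3).$$

\begin{lemma}\label{res}
Suppose that $k_{m_1}-k_{m_2}+k_{m_3}\neq0$. If $p=2$, suppose also that the three indices are not all equal. Then $|\Omega_\lambda|\to\infty$ for almost every $(\zeta_1,\zeta_2,\zeta_3)$.
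\end{lemma}

\begin{proof}
The function $\Omega_\lambda$ is a polynomial in $\lambda^{\pm1}$ and the $\zeta_i$. If the conclusion fails, it contains no positive power of $\lambda$. Then, by \eqref{X2}, at each point $(\zeta_1,\zeta_2,\zeta_3)$ the first derivatives of $a(\Xi)$ in the $\zeta_i$ stay bounded as $\lambda\to\infty$.

By hypothesis $|\Xi|\to\infty$. So $G=\nabla a(\Xi)$ tends to infinity, by assumption (i) and homogeneity. No $m_i$ can be $0$, since otherwise $\nabla_{\zeta_i}a(\Xi)=\pm G$. Let $m_i=(b_i,\mu_i)$. Differentiating in $\eta_i$ and using \eqref{X1}, we see that every limit point of $G/|G|$ is parallel to $c_{b_i}$. Hence all the $b_i$ have the same value $b$.

Therefore $\Xi=N\xi^b+\theta_1-\theta_2+\theta_3+o(1)$, and Taylor's formula gives
\begin{gather*}
G_n=N^{p-2}\big(\gamma_b(\theta_1-\theta_2+\theta_3)_n+o(1)\big),\qquad G\cdot\tilde c_b=N^{p-1}\big(1+O(\lambda/N)\big),\\
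(\partial_nq_b)(\theta_1/N)=N^{-1}\big(\gamma_b(\theta_1)_n+o(1)\big).
\end{gather*}
Since $\lambda^2/N\to0$, it follows that
$$\frac{\partial a(\Xi)}{\partial(\eta_1)_n}=G_n-(G\cdot\tilde c_b)(\partial_nq_b)(\theta_1/N)
=\gamma_bN^{p-2}\big(\lambda(\mu_3-\mu_2)+(\eta_3-\eta_2)_n+o(1)\big).$$
This is bounded at every point only if $p=2$ and $\mu_3=\mu_2$. By symmetry $\mu_1=\mu_2$, which is the excluded case.
\end{proof}

Accordingly, we call a triple \emph{non-resonant} if it satisfies the hypotheses of Lemma \ref{res}. Let $W_i(t)=W_{m_i}[g_i(t)](t)$ with $g_i\in C([0,1];L^1)$ independent of $\lambda$. The norm of $\int_{t'}^tS(t-s)(W_1\overline{W_2}W_3)ds$ is at most
$$\int\Big|\int_{t'}^te^{is\Omega_\lambda}g_1(s,\zeta_1)\overline{g_2(s,\zeta_2)}g_3(s,\zeta_3)ds\Big|d\zeta_1d\zeta_2d\zeta_3.$$
By Lemma \ref{limits}(i), \emph{the product corresponding to a non-resonant triple is negligible}. The self-interaction which survives for $p=2$ is taken into account by letting $g$ depend on time.

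\begin{lemma}\label{profile}
Let $g^0$ live on $\Delta\subset[0,1]$, with $\|g^0\|_{L^1}\leq1/8$. There is $g\in C([0,1];L^1)$, independent of $\mu$ and $\lambda$, such that each $g(t)$ lives on $\Delta$,
$$\|g(t)\|_{L^1}\leq2\|g^0\|_{L^1}\ \text{ on }[0,1],\qquad \|g(t)-g^0\|_{L^1}\leq|\Delta|\ \text{ on }\Delta,$$
and $W(t)=W_m[g(t)](t)$ satisfies $PW=\kappa|W|^2W$ on $[0,1]$ with error $o(1)$.
\end{lemma}

\begin{proof}
For $p\geq3$ the term $|W|^2W$ is negligible, and we take $g(t)=g^0$.

Let $p=2$, so that $q_b$ is the restriction of $a$ to $c_b^\perp$. The formula
$$H_g(y,z)=\int g(\zeta)e^{i(y\cdot\eta+z(\omega-a(\eta)))}d\zeta$$
identifies $L^1$ isometrically with the Wiener algebra of $c_b^\perp\times\R$. Fix $t_0\in\Delta$. We define $g(t)$ by requiring that $g(t_0)=g^0$ and that $H(t)=H_{e^{-it\omega}g(t)}$ solve
\begin{equation}\label{prof}
(D_t+D_z+a(D_y))H=\kappa|H|^2H.
\end{equation}
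If $|H|^2H=H_{h(t)}$, this reads $D_tg=\kappa e^{it\omega}h(t)$. A contraction in the ball of radius $2\|g^0\|_{L^1}$ of $C([0,1];L^1)$ gives the solution and both bounds. We have
$$H(t,\cdot,z)=e^{-iza(D_y)}\big[g(t)^\flat(t-z,\cdot)\big],$$
so $g(t)$ lives on $\Delta$ exactly when $H(t)$ is supported in $\{t-z\in\Delta\}$. All the Picard iterates have this property.

Finally, with $z=\tilde c_b\cdot x/N$ and $x^\perp$ the projection of $x$ on $c_b^\perp$,
$$\int g\,e^{ix\cdot\Xi_m}d\zeta=e^{ix\cdot\Xi_m(0)}H_g(x^\perp-z\lambda\gamma_b\mu e_n,z)=:\mathcal TH_g(x).$$
The map $\mathcal T$ is an isometry which commutes with $H\mapsto|H|^2H$. By \eqref{X2}, in $C([0,1];\A)$,
$$W=e^{-itN^2a(\xi^b)}\mathcal TH+o(1),\qquad PW=W_m[D_tg]=\kappa e^{-itN^2a(\xi^b)}\mathcal T(|H|^2H)+o(1).$$
This proves the last assertion.
\end{proof}

Consider now a finite set of distinct modes, with profiles $g_m$ given by Lemma \ref{profile}. Put
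$$W_m(t)=W_m[g_m(t)](t),\qquad A_m(t,x)=g_m(t)^\flat(t,x),$$
\begin{equation}\label{VF}
V=2\sum_m|A_m|^2,\qquad F=2\sum_{\mu_1+\mu_3=\mu_2}A_{(1,\mu_1)}\overline{A_{(2,\mu_2)}}A_{(3,\mu_3)}.
\end{equation}
Then $V\in C([0,1];\M)$. Also $F\in C([0,1];\A)$, because $c_1^\perp+c_3^\perp=\R^n$.

\begin{proposition}\label{WKB}
Let $v\in C([0,1];\A)$ solve \eqref{slow} with $V,F$ given by \eqref{VF}. Then $w=v+\sum_mW_m$ is bounded in $C([0,1];\A)$ uniformly in $\lambda$, and satisfies $Pw=\kappa|w|^2w$ with error $o(1)$.
\end{proposition}

\begin{proof}
Write $v=W_0$ and expand $|w|^2w=\sum W_{m_1}\overline{W_{m_2}}W_{m_3}$. The terms with $m_1=m_2=m_3\neq0$ are accounted for by Lemma \ref{profile}. All other terms with $k_{m_1}+k_{m_3}\neq k_{m_2}$ are negligible.

The vectors $\xi^1,\xi^3$ are linearly independent, since $c_1,c_3$ are and $a$ is homogeneous. So $k_{m_1}+k_{m_3}=k_{m_2}$ holds in the following cases only, up to exchanging $m_1$ and $m_3$:
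\begin{itemize}
\item[-] all three indices are $0$;
\item[-] $m_1=0$ and $m_2=m_3\neq0$;
\item[-] $m_i=(i,\mu_i)$ with $\mu_1+\mu_3=\mu_2$.
\end{itemize}
In the last two cases the large terms in \eqref{X1} and \eqref{X2} cancel. The map $\Xi$ converges in $C^1_{loc}$ to $\zeta_1-\eta_2+\eta_3$ and to $\eta_1-\eta_2+\eta_3$ respectively, and both maps are surjective. By Lemma \ref{limits}(ii) and compactness of $[0,1]$, the sum of the terms in the three cases converges to $|v|^2v+Vv+F$ in $C([0,1];\A)$.
\end{proof}

\section{The inductive step}\label{sec:step}

Fix the solution $U$ of Theorem \ref{main}. In this section $C$ depends only on $a$, on the vectors $\xi^b$, on $\sup_t\|U\|$ and on the two cutoffs which we now choose.

Let $\rho\in C_c^\infty(-2,2)$ be real and even, with $\rho=1$ on $[-1,1]$. For an interval $\Sigma=[y-r,y+r]$, $r>0$, let $k\Sigma=[y-kr,y+kr]$ and $\rho_\Sigma(s)=\rho((s-y)/r)$. Let $0\leq\psi\in C_c^\infty(1/4,3/4)$ satisfy $\int\psi^3=1$, and set $\beta=\int\psi^2$.

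\begin{definition}
Let $I=[t_-,t_+]\subset(0,1)$. A function $u\in C([0,1];\A)$ is $(I,\eps)$-admissible, with $Q$ pieces, if:
\begin{itemize}
\item[(i)] $u=U$ on $[0,t_-]$, and $Pu=\kappa|u|^2u$ on $[t_+,1]$;
\item[(ii)] on $I$ we have $u=U+\sum_{\ell=1}^Qv_\ell$, where $v_\ell$ and $Pv_\ell$ have norm at most $\eps$ in $C(I;\A)$;
\item[(iii)] for each $t\in I$ there are compact intervals $\Sigma_\ell(t)$ such that $v_\ell(t)$ and $Pv_\ell(t)$ are supported in $\{x_n\in\Sigma_\ell(t)\}$, and the intervals $2\Sigma_\ell(t)$ are pairwise disjoint.
\end{itemize}
The overlap of $u$ is the number $\sup_{t\in I}\sum_\ell\|\rho_{\Sigma_\ell(t)}(x_n)U(t)\|$.
\end{definition}

The overlap vanishes when $U=0$, and the reader interested only in this case may ignore it.

\begin{proposition}\label{step}
Let $I',I\subset(0,1)$ be compact intervals with $\max I'<\min I$. Let $\eps,B>0$, $\eps'\in(0,1]$ and $Q\geq1$, and put $\eps_*=\max(\eps,\eps^{1/3})$. There is $d>0$ with the following property.

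Let $u$ be $(I,\eps)$-admissible with $Q$ pieces, $\sup_t\|u\|\leq B$, and overlap at most $d$. Then there are $Q',B'$ such that, for every $d'>0$, one can find an $(I',\eps')$-admissible $u'$ with $Q'$ pieces, $\sup_t\|u'\|\leq B'$, overlap at most $d'$, and
\begin{equation}\label{incr}
\sup_{t,x}|u'-u|\leq\eps'+C\eps_*\log\Big(2+\frac{\eps_*}{\eps'|I'|}\Big),\qquad \|u'(1)-u(1)\|_\infty\leq\eps'.
\end{equation}
\end{proposition}

The essential point is that \eqref{incr} involves neither $Q$ nor $B$.

\begin{proof}
\emph{Step 1. The amplitude and the size of the fans.} Let $\alpha=C_1\eps_*$, and define on $I$
$$f_\ell=\kappa Pv_\ell-\big(|U+v_\ell|^2(U+v_\ell)-|U|^2U\big)-6\beta\alpha^2v_\ell.$$
This function is supported in $\{x_n\in\Sigma_\ell(t)\}$. If $C_1$ is large, then
\begin{equation}\label{fbound}
\|f_\ell(t)\|\leq C(\eps+\eps^3)+6\beta\alpha^2\eps\leq2\alpha^3.
\end{equation}
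Since the pieces have disjoint supports,
\begin{equation}\label{ueq}
Pu=\kappa\Big(|u|^2u+\sum_\ell(6\beta\alpha^2v_\ell+f_\ell)\Big)\quad\text{on }I.
\end{equation}
With another large constant $C_2$, let $J\geq2$ be the least integer such that
\begin{equation}\label{J}
C_2\alpha J^{-1/2}\leq\eps'|I'|.
\end{equation}
Fix the signs of Lemma \ref{signs}. We shall choose, in this order, a tolerance $\delta$, a short time $\varrho$, a large integer $L$, and finally $\lambda$.

\smallskip
\emph{Step 2. Decomposition of the force.} Divide $I$ into equal intervals, called blocks, on each of which $U,v_\ell,f_\ell$ oscillate by at most $\delta$ in $\A$. Fix a block and a time $t_c$ in it. Let $\Pi_b$ be the orthogonal projection on $\{c_b,e_n\}^\perp$, and set
$$\Theta_\ell^b(x)=\rho_{\Sigma_\ell(t_c)}(x_n)\,\rho(|\Pi_bx|/R),\qquad \Theta_\ell=\Theta_\ell^1\Theta_\ell^2\Theta_\ell^3\in C_c^\infty(\R^n).$$
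We have $\|\Theta^b_\ell\|\leq C$. By \eqref{dil} we can fix $R$ so that, at time $t_c$,
$$\|\Theta_\ell f_\ell-f_\ell\|\leq\delta,\qquad \|(\Theta_\ell^b)^2v_\ell-v_\ell\|\leq\delta.$$
Expand $f_\ell(t_c)$ as a Fourier integral. By \eqref{fbound}, $\Theta_\ell f_\ell(t_c)$ belongs to the closed convex hull in $\A$ of the functions $2\alpha^3\Theta_\ell e^{i(x\cdot\eta+\phi)}$, with $\eta\in\R^n$ and $\phi\in\R$. Hence there are $\eta_{\ell,i}$ and $\phi_{\ell,i}$ such that
\begin{equation}\label{hull}
\Big\|f_\ell(t_c)-\frac1K\sum_{i=1}^K2\alpha^3\Theta_\ell\, e^{\mathrm i(x\cdot\eta_{\ell,i}+\phi_{\ell,i})}\Big\|\leq2\delta.
\end{equation}
We may use the same $K$ for all $\ell$ and all blocks.

Divide each block into intervals of length $\varrho$, called slices, whose number is a multiple of $K$. Label them cyclically by $i=1,\dots,K$. Enumerate all pairs (slice, piece) by $\nu=1,2,\dots$. Each $\nu$ thus determines a slice $\Delta_\nu$, an interval $\Sigma_\nu=\Sigma_\ell(t_c)$, cutoffs $\Theta_\nu^b=\Theta^b_\ell$, and data $\eta_\nu,\phi_\nu$. Let $\psi_\nu$ be $\psi$ transported affinely from $[0,1]$ to $\Delta_\nu$. Write $\eta_\nu=\eta_\nu^1+\eta_\nu^3$ with $\eta_\nu^b\perp c_b$.

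Fix $\tau\in(1,2)$ outside the field $\mathbb Q(\gamma_1,\gamma_2,\gamma_3)$. To each $\nu$ we attach three fans of modes, indexed by $1\leq j,l\leq J$, with the following envelopes $A_m^0=(g_m^0)^\flat$:
\begin{equation}\label{fans}
\begin{aligned}
m&=(1,L^\nu j):& A_m^0&=\alpha J^{-1/2}r_j\,\psi_\nu(t)\Theta_\nu^1(x)e^{ix\cdot\eta_\nu^1},\\
m&=(3,L^\nu\tau l):& A_m^0&=\alpha J^{-1/2}r'_l\,\psi_\nu(t)\Theta_\nu^3(x)e^{ix\cdot\eta_\nu^3},\\
m&=(2,L^\nu(j+\tau l)):\quad& A_m^0&=\alpha J^{-1}r_jr'_l\,\psi_\nu(t)\Theta_\nu^2(x)e^{-i\phi_\nu}.
\end{aligned}
\end{equation}
Here $L>3J+2$ is an integer. The modes attached to $\nu$ have $\mu\in L^\nu[1,3J]$, and by the choice of $\tau$ their numbers $\gamma_b\mu$ are distinct. Each $g_m^0$ lives on $\Delta_\nu$. By the invariance of the norm under dilations and modulations,
\begin{equation}\label{gsmall}
\|g_m^0\|_{L^1}\leq C\alpha J^{-1/2}.
\end{equation}
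By \eqref{J}, Lemma \ref{profile} applies. It gives profiles $g_m$, and we define $W_m,A_m,V,F$ as in Section \ref{sec:int}.

\smallskip
\emph{Step 3. The slow equation.} Since $\tau$ is irrational and $L>J$, the relation $\mu_1+\mu_3=\mu_2$ holds only for three modes in \eqref{fans} with the same $\nu,j,l$. In particular $V$ and $F$ do not depend on $L$. They vanish outside $I$. At a given time at most $Q$ values of $\nu$ contribute, so $\|V(t)\|\leq CQ\alpha^2$.

Let $\varrho\to0$. Since $\|A_m-A_m^0\|\leq\varrho$, we have, uniformly in time and in the norm of $\M$,
\begin{align*}
V&=2\alpha^2\sum_\nu\psi_\nu^2\sum_b(\Theta_\nu^b)^2+O(\varrho),\\
F&=2\alpha^3\sum_\nu\psi_\nu^3\,\Theta^1_\nu\Theta^2_\nu\Theta^3_\nu\, e^{i(x\cdot\eta_\nu+\phi_\nu)}+O(\varrho).
\end{align*}
The random signs have cancelled. On each block the main terms are finite combinations of fixed functions of $x$, with bounded scalar coefficients of period $K\varrho$ in $t$. These coefficients converge weakly to their means. So, up to negligible terms, we may replace $Vu+F$ by $\overline Vu+\overline F$. Here
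$$\overline V=2\beta\alpha^2\sum_{\ell,b}(\Theta_\ell^b)^2,$$
and $\overline F$ is the sum over $\ell$ of the averages in \eqref{hull}.

At time $t_c$ we have $\Theta_\ell^bv_{\ell'}=0$ for $\ell\neq\ell'$, and $\|\overline VU\|\leq C\alpha^2d$. By Step 2 we conclude that on $I$
$$\Big\|\overline Vu+\overline F-\sum_\ell(6\beta\alpha^2v_\ell+f_\ell)\Big\|\leq C\alpha^2d+C_{Q,\alpha}\delta.$$
In view of \eqref{ueq}, $u$ satisfies \eqref{slow} on $[0,1]$ with error at most $C\alpha^2d+C_{Q,\alpha}\delta+o(1)$ as $\varrho\to0$. We fix $d$ and $\delta$, depending only on $\alpha,Q,B,\eps'$, so that Lemma \ref{stab} applies for all small $\varrho$. It gives a solution $v$ of \eqref{slow} with
\begin{equation}\label{vu}
v=U\ \text{ on }[0,\min I],\qquad \sup_t\|v-u\|\leq\eps'/4.
\end{equation}

We fix $\varrho$ so small that, in addition, the following hold:
\begin{itemize}
\item[-] $QJ^2\varrho\leq\alpha$;
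\item[-] $t-4\Delta_\nu\subset[-2,-c]$ for all $t\in I'$ and all $\nu$, where $c=\frac12\operatorname{dist}(I',I)$;
\item[-] for each $\nu$ and $t\in I'$, the intervals $\gamma_b\mu(t-4\Delta_\nu)$ of the modes attached to $\nu$ are disjoint.
\end{itemize}
The last condition does not depend on $L$, since $L^\nu$ is a common factor. By the second condition, for large $L$ and each $t\in I'$,
\begin{equation}\label{disj}
\text{the intervals }\gamma_b\mu(t-4\Delta_\nu)\text{ of all the modes are disjoint and do not contain }0.
\end{equation}

\smallskip
\emph{Step 4. Pointwise bounds.} Fix $b$, and let $w^b$ be the sum of the $W_m$ with $m=(b,\mu)$. We claim that, if $L$ is large,
\begin{equation}\label{sup}
\limsup_{\lambda\to\infty}\sup_{t,x}|w^b|\leq C\alpha\log J,\qquad \limsup_{\lambda\to\infty}\|w^b(1)\|_\infty\leq C\alpha J^{-1/2}.
\end{equation}
Take any sequence of points $(t,x)$ with $\lambda\to\infty$, and let $Z$ be as in Lemma \ref{point}. We may assume that $t\to t_*$, and that either $Z$ is bounded or $|Z|\to\infty$.

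If $|Z|\to\infty$, we may also assume that $x_n/Z$ converges in $[-\infty,\infty]$. By Lemma \ref{point}(ii), all the terms of $w^b$ except at most one tend to zero. The remaining one is bounded by $C\alpha J^{-1/2}$, by \eqref{gsmall}.

Let $Z$ be bounded. By Lemma \ref{point}(i), the modes attached to $\nu$ tend to zero unless $t_*$ is interior to $\Delta_\nu$. This proves the second bound in \eqref{sup}. For the first, we are left with the $Q$ fans of a single slice. Replacing $g_m(t)$ by $g_m^0$ in these fans costs at most $QJ^2\varrho\leq\alpha$.

The profiles $g_m^0$ in one fan are multiples of a single function of norm at most $C$, with the coefficients displayed in \eqref{fans}. For fixed $t,x,\zeta$, the phase $x\cdot\Xi_m-ta(\Xi_m)$ is a real polynomial in $\mu$ of degree at most $p^2$. Applying Lemma \ref{signs} under the integral sign, we find that the sum over one fan is everywhere bounded by $C\alpha\log J$.

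By Lemma \ref{point}(i), the fan $\nu$ contributes $o(1)$ unless
\begin{equation}\label{hit}
x_n-Z\gamma_b\mu\in2\Sigma_\nu\quad\text{for some }\mu\in L^\nu[1,3J].
\end{equation}
It remains to show that at most three fans of a slice satisfy \eqref{hit} at a given $(x_n,Z)$. Choose $0<d_0<R_0$ so that, for every slice, the intervals $2\Sigma_\nu$ lie in $[-R_0,R_0]$ and have mutual distances greater than $2d_0$. Require $L>3JR_0/d_0$, and put $y_\nu=|Z\gamma_b|L^\nu$.
\begin{itemize}
\item[-] If $y_\nu\leq d_0/(3J)$, then \eqref{hit} places $x_n$ within distance $d_0$ of $2\Sigma_\nu$. This holds for at most one $\nu$.
\item[-] At most one $\nu$ has $d_0/(3J)<y_\nu<R_0$.
\item[-] If $\nu<\nu'$ both satisfy \eqref{hit} and $y_\nu\geq R_0$, then $2R_0\geq(L-3J)y_\nu>2R_0$, which is impossible.
\end{itemize}
This proves \eqref{sup}. We now fix $L$.

\smallskip
\emph{Step 5. The new pieces.} Write $I'=[t_-',t_+']$. Let $\chi$ be affine with $\chi(t'_-)=0$ and $\chi(t'_+)=1$. Using Lemma \ref{slab} with $\varphi=\rho_{\Delta_\nu}$, define on $I'$
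$$v_m'=\chi(t)\,\widetilde W_m[g_m(t'_+)],\qquad \Sigma_m'(t)=\gamma_b\mu M(t-2\Delta_\nu).$$
The functions $v'_m(t)$ and $Pv_m'(t)$ are supported in $\{x_n\in\Sigma_m'(t)\}$, and the doubled intervals are disjoint by \eqref{disj}. By Lemma \ref{slab}, \eqref{gsmall} and \eqref{J}, for large $\lambda$,
$$\|v_m'(t)\|+\|Pv_m'(t)\|\leq C\alpha J^{-1/2}/|I'|+o(1)\leq\eps'.$$
Set $u'=U$ on $[0,t'_-]$ and $u'=U+\sum_mv'_m$ on $I'$. The number $Q'$ of pieces does not depend on $\lambda$. The overlap tends to zero as $\lambda\to\infty$, by \eqref{disj} and \eqref{dil} with $R=M$.

At time $t'_+$ we have $u'=v+\sum W_m+o(1)$, by Lemma \ref{slab} and \eqref{vu}. By Proposition \ref{WKB} and Lemma \ref{stab}, for large $\lambda$ we can continue $u'$ as an exact solution on $[t'_+,1]$, and
$$u'=v+w^1+w^2+w^3+o(1)\quad\text{in }C([t_+',1];\A).$$
So $u'$ is admissible, and its norm has a bound $B'$ independent of $\lambda$. On $[0,t'_+]$ we have $|u'-u|\leq\eps'$, because the $v'_m$ have disjoint supports. On $[t_+',1]$ the estimates \eqref{incr} follow from \eqref{vu}, \eqref{sup} and the definition of $J$.
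\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $0\neq\phi\in C_c^\infty(\R^n)$, $\phi_h=\phi(\cdot-he_n)$ and $\delta\in(0,1)$. Fix a smooth function $\chi$ with $\chi=0$ on $[0,1/2]$ and $\chi=1$ on $[3/4,1]$. For $t_+\in(3/4,1)$, let $u^{0}=U+\chi(t)\phi_h$ on $[0,t_+]$, and continue $u^0$ as an exact solution. If $t_+$ is close enough to $1$, independently of $h$, the local theory in $\A$ shows that $u^0$ exists up to time $1$ and that
$$\|u^0(1)-U(1)-\phi_h\|\leq\delta/2.$$
The function $u^0$ is $(I_0,\eps_0)$-admissible with one piece, where $I_0=[1/2,t_+]$ and $\eps_0=C(\|\phi\|+\|a(D)\phi\|)$. Its norm is bounded uniformly in $h$. Its overlap tends to zero as $h\to\infty$, since $C_c^\infty$ is dense in $\A$ and $U([0,1])$ is compact.

For $k\geq1$ set
\begin{equation}\label{Ik}
I_k=[2^{-k-1},\,3\cdot2^{-k-2}],\qquad \eps_k=4^{-k}\delta.
\end{equation}
Choose $h$ so that Proposition \ref{step} applies to $u^0$ with $(I',\eps')=(I_1,\eps_1)$. If $U=0$, take $h=0$. We then apply the proposition repeatedly. At each stage $Q'$ and $B'$ are determined before $d'$, so we can take $d'$ equal to the threshold required at the next stage. We obtain $(I_k,\eps_k)$-admissible functions $u^k$ with
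$$\sup_{t,x}|u^{k+1}-u^k|\leq C(4^{-k}\delta)^{1/3}\big(k+\log(2/\delta)\big),\qquad k\geq1.$$

Hence $u^k$ converges to some $u$ in $C([0,1];C_0)$, and $u(0)=U(0)$. Each $u^k$ solves the equation for $t>\max I_k$, and $\max I_k\to0$. By uniform convergence $Pu=\kappa|u|^2u$ on $(0,1)\times\R^n$. The second estimate in \eqref{incr} gives
\begin{equation}\label{final}
\|u(1)-U(1)-\phi_h\|_\infty\leq\frac\delta2+\sum_{k\geq1}\eps_k<\delta.
\end{equation}
For $U=0$ this proves the density of the final states.

For general $U$, fix $\phi^*\in C_c^\infty$ with $\|\phi^*\|_\infty=1$, and take $\phi=2\delta\phi^*$. Then $\eps_0$ is a fixed multiple of $\delta$. Summing \eqref{incr} over $k\geq0$ and using \eqref{final}, we find
$$\delta<\sup_{t,x}|u-U|\leq C\delta^{1/3}\log(2/\delta).$$
As $\delta\to0$ we obtain infinitely many distinct solutions, converging uniformly to $U$. \qed

\section{Proof of Theorem \ref{linear}}\label{sec:lin}

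Now $n=1$ and $a(\xi)=\xi^p$. The potential is at our disposal, so a single beam is enough, and the members of a fan can be separated by their speeds.

Call $(u,V,f)$ an $(I,\eps)$-triple if the three functions belong to $C([0,1];\A)$, $V$ is real, $f$ vanishes for $t\notin I$, $|f|\leq\eps$, and
$$Pu=Vu+f,\qquad u(0)=0.$$

\begin{lemma}\label{linstep}
Let $I',I$ be as in Proposition \ref{step}. For every $(I,\eps)$-triple and every $\eps'\in(0,1]$ there is an $(I',\eps')$-triple $(u',V',f')$ such that
$$|u'-u|+|V'-V|\leq\eps'+C\sqrt\eps\,\log\Big(2+\frac{\sqrt\eps}{\eps'|I'|}\Big),\qquad \|u'(1)-u(1)\|_\infty\leq\eps'.$$
The constant depends only on $p$ and $\psi$.
\end{lemma}

\begin{proof}
Let $\alpha=\sqrt\eps$ and choose $J$ as in \eqref{J}. Divide $I$ into slices $\Delta_\nu$ of length $\varrho$, with bumps $\psi_\nu$ as before. Let $v$ solve
$$Pv=Vv+\beta^{-1}\sum_\nu\psi_\nu^2f,\qquad v(0)=0.$$
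As $\varrho\to0$, the bounded function $\beta^{-1}\sum\psi_\nu^2$ converges weakly to $1$ on $I$. So by Gronwall's inequality $\sup_t\|v-u\|\leq\eps'/4$ for small $\varrho$. With $L$ and then $N$ large, put $\xi_{\nu j}=NL^\nu j$ and
$$w(t,x)=\alpha J^{-1/2}\sum_\nu\sum_{j=1}^Jr_j\,\psi_\nu\Big(t-\frac{x}{p\,\xi_{\nu j}^{p-1}}\Big)e^{i(x\xi_{\nu j}-t\xi_{\nu j}^p)}.$$
This function is bounded in $C([0,1];\A)$ uniformly in $N$, and Leibniz' rule gives $Pw=O(N^{-p})$ in the same space.

We first estimate $w$ pointwise. The argument of $\psi_\nu$ is monotone in $j$. By summation by parts and Lemma \ref{signs}, the contribution of one $\nu$ is at most $C\alpha\log J$. If $t$ is not interior to $\Delta_\nu$, this contribution vanishes unless
$$\frac{|x|}{pN^{p-1}}\in L^{\nu(p-1)}\,[\varrho/4,J^{p-1}].$$
For large $L$ these intervals are disjoint. Thus at most two values of $\nu$ contribute at any point, and $|w|\leq C\alpha\log J$. The set $I'\cup\{1\}$ is at positive distance from $I$. For $t$ in this set and $\varrho$ small, the intervals $j^{p-1}(t-\Delta_\nu)$, $1\leq j\leq J$, are disjoint. So at those times at most one term of $w$ is nonzero at each point, and $|w|\leq C\alpha J^{-1/2}$.

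Let $\chi$ be a smooth increasing function, equal to $0$ before $I'$ and to $1$ after $I'$, with $\chi'\leq2/|I'|$. Define
$$V'=V+\frac{f\bar w+\bar fw}{\beta\alpha^2},\qquad f'=(D_t\chi)w,$$
and let $u'$ solve $Pu'=V'u'+f'$, $u'(0)=0$. Then $V'$ is real, $|V'-V|\leq C\alpha\log J$ and $|f'|\leq\eps'$.

Let $N\to\infty$. By \eqref{dil}, the diagonal terms of $f|w|^2/(\beta\alpha^2)$ converge to $\beta^{-1}\sum\psi_\nu^2f$ in $C([0,1];\A)$. Every other term of $(V'-V)w$, and every term of $V\chi w$ and of $(V'-V)v$, has the form
$$B_N(t,x)e^{i(Nkx-N^p\omega t)},$$
where $k\neq0$ and $\omega$ are constants and $B_N$ converges in $C([0,1];\A)$. Since $|(Nk+\eta)^p-N^p\omega|\to\infty$ for $\eta\neq0$, these terms are negligible by Lemma \ref{limits}(i). Hence $v+\chi w$ satisfies the equation of $u'$ with error $o(1)$. The potential $V'$ is bounded in $\A$ uniformly in $N$, so Gronwall's inequality gives $u'=v+\chi w+o(1)$ in $C([0,1];\A)$. The estimates follow.
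\end{proof}

To prove the theorem, take $\chi$ and $\phi^*$ as in Section \ref{sec:main}. Start from $u^0=\delta\chi\phi^*$, $V^0=0$ and $f^0=Pu^0$ on $[0,3/4]$. On $[3/4,1]$, continue $f^0$ as $\delta\chi_1(t)a(D)\phi^*$, where $0\leq\chi_1\leq1$ is continuous, equals $1$ except very near $t=1$, and vanishes in a neighbourhood of $t=1$. Continue $u^0$ by solving $Pu^0=f^0$. We obtain an $(I_0,C\delta)$-triple, with $I_0\subset[1/2,1)$ and $\|u^0(1)\|_\infty\geq\delta/2$.

Apply Lemma \ref{linstep} along the sequence \eqref{Ik}. Then $u^k\to u$ and $V^k\to V$ in $C([0,1];C_0)$, and $f^k\to0$ uniformly. Therefore $Pu=Vu$, $u(0)=0$, and
$$\|u(1)\|_\infty\geq\frac\delta2-\frac\delta3>0,\qquad |V|\leq C\sqrt\delta\,\log(2/\delta).$$
Since $\delta$ is arbitrarily small, the proof is complete. \qed

\begin{remark}
The nonzero solutions with zero datum in both theorems are not in $L^\infty([0,T];L^2)$, so there is no conflict with conservation of mass: the mass enters from spatial infinity. Extended by zero, they are continuous solutions on $(-\infty,T]$.
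\end{remark}

\begin{remark}
We have proved continuity of the solutions and no further regularity. The restriction $n\geq3$ in Theorem \ref{main} comes from using two dimensions for the collision of the beams and a third for the slabs. Whether bounded solutions of \eqref{NL} are unique for $n=1,2$ is not decided here.
\end{remark}

\end{document}
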